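\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Nodal solutions: a short proof]{A short proof of the existence of nodal solutions for a weighted $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cort\'azar, Dolbeault, Garc\'ia-Huidobro and Man\'asevich showed that a subcritical equation with a weighted $p$-Laplace operator has radial solutions with any given number of nodes. We give a short, self-contained proof. A solution which starts at rest far from the origin has many zeros. We move its starting point to the origin without losing them, and an area identity prevents its height from tending to infinity. Only a weak form of the sub-criticality condition is used, and the growth of the nonlinearity at $-\infty$ is unrestricted.
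\end{abstract}

\maketitle

\section{Introduction}

This note is about radial solutions of
$\mathrm{div}\big(\mathsf q\,|\nabla v|^{p-2}\nabla v\big)+\mathsf q\,f(v)=0$ in $\R^d$
which vanish at infinity, where $p>1$ and $\mathsf q$ is a radial weight. With $r=|x|$, $q(r)=r^{d-1}\mathsf q(x)$ and $\phi_p(s)=|s|^{p-2}s$, the problem is
\begin{equation}\label{P}
\big(q(r)\,\phi_p(v')\big)'+q(r)\,f(v)=0\quad\mbox{for }r>0\,,\qquad v'(0)=0\,,\qquad\lim_{r\to+\infty}v(r)=0\,.
\end{equation}
Solutions are classical: $v\in C^1([0,\infty))$ and $q\,\phi_p(v')\in C^1((0,\infty))$. A \emph{node} is a zero of $v$ interior to its support. We write
\[
p'=\frac p{p-1}\,,\qquad h=q^{p'}\,,\qquad Q(r)=\int_0^rq(t)\,dt\,,\qquad\kappa=\Big(\frac Qq\Big)'\,,\qquad F(s)=\int_0^sf(t)\,dt\,.
\]
The hypotheses are those of \cite{cdghm}. The weight satisfies
\begin{itemize}
\item[$(Q1)$] $q\in C^1((0,\infty))$, with $q\ge0$ and $q'>0$,
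\item[$(Q2)$] $q'/q$ is strictly decreasing,
\item[$(Q3)$] $C_1\le r\,q'(r)/q(r)\le C_2$ for all $r>0$, with positive constants $C_1$, $C_2$,
\item[$(Q4)$] $h(r+\eta)-h(r)\to+\infty$ as $r\to+\infty$, for each $\eta>0$.
\end{itemize}
In particular $q>0$ on $(0,\infty)$ and $q(0^+)=0$. The nonlinearity satisfies
\begin{itemize}
\item[$(f1)$] $f$ is continuous on $\R$, locally Lipschitz away from $0$, and $f(0)=0$,
\item[$(f2)$] for some $\beta^-<0<\beta^+$ one has $F<0$ on $(\beta^-,\beta^+)\setminus\{0\}$, $F(\beta^\pm)=0$, $f>0$ on $[\beta^+,\infty)$ and $f<0$ on $(-\infty,\beta^-]$; moreover $F(+\infty)=F(-\infty)$.
\end{itemize}
The sub-criticality condition is
\begin{itemize}
\item[$(SC)$] for some $\alpha\in(0,1)$, $r_0>0$ and $\mu\ge\big[\frac1p-\liminf_{r\to0^+}\kappa(r)\big]_+$ one has $\mu+\kappa-\frac1p\ge0$ on $(0,r_0)$ and
\[
\lim_{s\to+\infty}\ \inf_{s_1,s_2\in[\alpha s,s]}\big(F(s_2)-\mu\,s_2\,f(s_2)\big)\,Q\Big(\big(\tfrac{(1-\alpha)\,s}{\phi_{p'}(f(s_1))}\big)^{1/p'}\Big)=+\infty\,.
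\]
\end{itemize}
Take $s_2=\alpha s$ and let $s_1$ maximize $f$ on $[\alpha s,s]$. Since $\mu\ge0$, we see that $(SC)$ implies
\begin{equation}\label{weak}
\limsup_{s\to+\infty}F(\alpha s)\,Q(\tau(s))=+\infty\,,\quad\mbox{where}\quad
\tau(s):=\Big(\frac{(1-\alpha)\,s}{\phi_{p'}(\max_{[\alpha s,s]}f)}\Big)^{1/p'}.
\end{equation}
We prove the following result, which contains \cite[Theorem 1.1]{cdghm}.

\begin{thm}\label{Main}
Assume $(Q1)$-$(Q4)$ and $(f1)$-$(f2)$. Assume also $(SC)$, or only that \eqref{weak} holds for some $\alpha\in(0,1)$. Then for every integer $k\ge0$, problem \eqref{P} has a solution with $v(0)>0$ and exactly $k$ nodes.
\end{thm}

The proof is by shooting and has two parts.
\begin{enumerate}
\item[1.] In Section~\ref{S:Prelim}, the \emph{Jump Lemma} (Lemma~\ref{Jump}) shows that a small change of the initial data creates at most one zero.
\item[2.] In Section~\ref{S:Zeros}, we find solutions issuing from $r=0$ with arbitrarily many zeros, by deforming a solution issuing from a large radius. By the \emph{Area Lemma} (Lemma~\ref{Area}), if the height went to infinity during the deformation, all large heights would be reached with a bounded Dirichlet integral. Sub-criticality forbids this.
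\end{enumerate}
The theorem follows in a few lines in Section~\ref{S:Proof}. Section~\ref{S:Final} contains comments which the proof does not use, and Appendix~\ref{S:App} treats the initial value problem. The only outside tools are the contraction principle, the Cauchy--Lipschitz theorem and Green's formula for the area.

As for earlier work, solutions with a prescribed number of nodes were obtained for the Laplacian and power-like $f$ by Jones and K\"upper \cite{jk} and by McLeod, Troy and Weissler~\cite{mtw}. The division into two parts comes from \cite{mtw}, where the zeros are produced by rescaling; Badalucco \cite{ba} has recently extended that method to weights, for $p=2$ and power-like~$f$. The $p$-Laplacian without weights is treated in \cite{cghy,dghm}. Conditions like $(SC)$ originate with Castro and Kurepa \cite{ck}; see also \cite{gst}. Several of our steps are borrowed. The use of the function $hE$ in Lemma~\ref{Jump} is taken from \cite[Section 5]{cdghm}. Lemma~\ref{Far} is a version of \cite[Lemma 3.1]{gst}, which was applied to successive arcs in \cite{cghy,cghh}. The estimate \eqref{time} is the usual one from \cite{gst,cghy,cdghm}, and the inversion of $v$ near a simple zero appears in \cite{cghy,cdghm}. Lemma~\ref{Area} is a form of the classical formula for the variation of the action.

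What we have not found in the literature is the deformation argument of Section~\ref{S:Zeros}. The papers \cite{cghy,dghm,cdghm,cghh} show that \emph{every} solution with $v(0)$ large has many zeros, whereas one such solution is enough. Compared with \cite{cdghm}, we need no generalized polar coordinates, no Rotation Lemma, no Energy Dissipation Lemma, no asymptotic Hamiltonian system and no induction on $k$. There is one more difference. The proof of the Energy Dissipation Lemma in the arXiv version of \cite{cdghm} uses a lower bound for $F(s)-\mu\,s\,f(s)$ on all of $\R$. This bound follows from $(SC)$ if $f$ is odd, and it is ensured by a separate hypothesis in \cite{cghy,cghh}, but $(SC)$ alone says nothing about $s\to-\infty$. Our proof does not require it.

\section{Preliminary results}\label{S:Prelim}

With $w=q\,\phi_p(v')$, the equation becomes
\begin{equation}\label{sys}
v'=q^{1-p'}\phi_{p'}(w)\,,\qquad w'=-\,q\,f(v)\,.
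\end{equation}
We follow a solution only as long as it stays, for $r>0$, in the open set
\[
\Omega=\big\{(r,v,w)\,:\,r>0\,,\ (w,f(v))\ne(0,0)\big\}\,.
\]
The next statement is proved in Appendix~\ref{S:App}.

\begin{prop}\label{IVP}
$(i)$ Exactly one maximal solution passes through each point of $\Omega$. On any compact interval of its domain, the solutions through nearby points are defined, and $(v,w)$ is a Lipschitz function of the point, for the uniform norm.

$(ii)$ For $a\ge0$ and $\lambda\ge\beta^+$ there is exactly one solution $v_{a,\lambda}$ with $v(a)=\lambda$ and $v'(a)=0$, on a maximal interval $[a,\rho)$, $\rho=\rho(a,\lambda)\le\infty$. Set $v_{a,\lambda}=\lambda$ on $[0,a]$. If $R<\rho(0,\lambda)$, then $v_{a,\tilde\lambda}\to v_{0,\lambda}$ in $C^1([0,R])$ as $(a,\tilde\lambda)\to(0,\lambda)$.
\end{prop}

Let $N(a,\lambda)\le\infty$ be the number of zeros of $v_{a,\lambda}$ in $(a,\rho)$, and let $\overline F=-\min F$. By \eqref{sys}, the energy $E=\frac1{p'}|v'|^p+F(v)=\frac1{p'h}|w|^{p'}+F(v)$ satisfies
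\begin{equation}\label{E}
E'=-\,\frac{q'}q\,|v'|^p\le0\,,\qquad(hE)'=h'\,F(v)\,.
\end{equation}
We shall use three immediate consequences.
\begin{itemize}
\item[(a)] Since $-\overline F\le F(\lambda)<F(\pm\infty)$, the inequality $E\le F(\lambda)$ gives $|v_{a,\lambda}|,\,|v'_{a,\lambda}|\le M(\lambda)$, where $M$ is nondecreasing and independent of $a$.
\item[(b)] Zeros of $v$ are simple, by the definition of $\Omega$. Hence $E>0$ at a zero and to its left.
\item[(c)] At a critical point with $E\ge0$ we have $F(v)\ge0$ and $f(v)\ne0$, so $v\notin(\beta^-,\beta^+)$ and $v\,w'<0$. Such a point is a simple zero of $w$ and a strict local maximum of $|v|$. Thus zeros and critical points of $v$ alternate as long as $E\ge0$.
\end{itemize}

\begin{lemma}\label{Alt}
Let $v=v_{a,\lambda}$ and $N(a,\lambda)<\infty$. Then either $E$ takes a negative value, or $v$ and $v'$ tend to $0$ as $r\to\rho$.
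\end{lemma}

\begin{proof}
Suppose that $E\ge0$. By (a) and (c), $v$ is bounded and monotone near $\rho$, so it has a limit $\ell$. As $E$ converges, so does $v'$. If $\rho<\infty$, the limit point is not in $\Omega$, that is, $v'\to0$ and $f(\ell)=0$. The same is true if $\rho=\infty$: first $v'\to0$ because $v$ is bounded, and then $(\phi_p(v'))'=-\frac{q'}q\,\phi_p(v')-f(v)\to-f(\ell)$ forces $f(\ell)=0$. Since $F(\ell)=\lim E\ge0$, $(f2)$ gives $\ell=0$.
\end{proof}

\begin{lemma}[Jump Lemma]\label{Jump}
Let $\lambda\ge\beta^+$, $v=v_{0,\lambda}$ and $n=N(0,\lambda)$.
\begin{itemize}
\item[$(i)$] $N$ is lower semicontinuous at $(0,\lambda)$.
\item[$(ii)$] If $E$ takes a negative value, then $N=n$ near $(0,\lambda)$.
\item[$(iii)$] In all cases, $N\le n+1$ near $(0,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $R<\rho$ and $v(R)\ne0$, then by (b) and Proposition~\ref{IVP} nearby solutions have as many zeros in $[0,R]$ as $v$. This gives $(i)$. If moreover $E(R)<0$, their energy at $R$ is negative too, and they have no further zero. This gives $(ii)$.

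For $(iii)$ we may now assume that $n<\infty$ and, by Lemma~\ref{Alt}, that $v,\,v'\to0$ as $r\to\rho$. Fix $\delta>0$ with $2\delta<\min|\beta^\pm|$ and set
\[
\eta=\frac\delta{M(\lambda+1)}\,,\qquad\Delta(R)=\min_{\delta\le|s|\le2\delta}|F(s)|\cdot\inf_{t\ge R}\big[h(t+\eta)-h(t)\big]\,.
\]
By $(Q1)$ and $(Q4)$, $\Delta$ is positive, nondecreasing and tends to $+\infty$. If $\rho<\infty$, then $hE\to0$ as $r\to\rho$. If $\rho=\infty$, then $hE$ is eventually nonincreasing by \eqref{E}. In both cases there is an $R\in(0,\rho)$, beyond all zeros of $v$, such that
\[
|v(R)|<\delta\quad\mbox{and}\quad(hE)(R)<\Delta(R)\,.
\]
A nearby solution $\tilde v$, with energy $\tilde E$, satisfies the same two inequalities and has $n$ zeros in $[0,R]$. Suppose that it has two more. By (c), $|\tilde v|>2\delta$ somewhere between them. So there is a first $t>R$ with $|\tilde v(t)|=2\delta$, and $\tilde E(t)>0$ by (b). By (a), $t-\eta>R$ and $|\tilde v|\ge\delta$ on $[t-\eta,t]$. Since $F(\tilde v)\le0$ on $[R,t]$, \eqref{E} yields
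$(h\tilde E)(t)\le(h\tilde E)(R)-\Delta(R)<0$, a contradiction.
\end{proof}

\section{Solutions with many zeros}\label{S:Zeros}

Far from the origin the friction is small, so many oscillations are needed to use up the energy.

\begin{lemma}\label{Far}
If $\lambda>\beta^+$, then $N(a,\lambda)\to\infty$ as $a\to+\infty$.
\end{lemma}

\begin{proof}
Suppose that $N=N(a,\lambda)$ is finite, and let $M=M(\lambda)$. By Lemma~\ref{Alt}, $E$ decreases from $F(\lambda)$ to $0$ along an interval $J\subset[a,\rho)$. By (c), $v_{a,\lambda}$ has at most $N+1$ monotone arcs on $J$. Hence, by \eqref{E} and $(Q3)$,
\begin{equation}\label{loss}
0<F(\lambda)=\int_J\frac{q'}q\,|v'|^p\,dr\le\frac{C_2\,M^{p-1}}a\int_J|v'|\,dr\le\frac{2\,C_2\,M^p}a\,(N+1)\,.
\end{equation}
So $N+1$ is bounded below by a positive multiple of $a$.
\end{proof}

Fix an integer $n\ge1$, and choose $a_0>0$ and $\lambda_0>\beta^+$ with $N(a_0,\lambda_0)>n$. Let $b_0$ be the $n$-th critical point of $v_{a_0,\lambda_0}$ to the right of $a_0$, and let $\sigma=v_{a_0,\lambda_0}(b_0)$. By (b) and (c), $F(\sigma)>0$ and $(-1)^n\sigma>0$. We now move this critical point and solve backwards.

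For $b>0$, let $(u_b,w_b)$ be the solution of \eqref{sys} equal to $(\sigma,0)$ at $r=b$. By \eqref{E}, $E$ is nonincreasing and $h\,(E+\overline F)$ is nondecreasing, so to the left of $b$ we have
\[
E\ge F(\sigma)>0\quad\mbox{and}\quad\tfrac1{p'}\,|w_b|^{p'}\le h\,(E+\overline F)\le h(b)\,\big(F(\sigma)+\overline F\big)\,.
\]
As $E\le0$ wherever $w=f(v)=0$, the solution can neither leave $\Omega$ nor blow up, and it exists on all of $(0,b]$.

Let $B$ be the set of all $b$ for which $u_b$ has at least $n$ critical points in $(0,b)$. For $b\in B$, let $a(b)$ be the $n$-th of them, counted leftwards from $b$, and let $\lambda(b)=u_b(a(b))$. Thus $b_0\in B$ and $\lambda(b_0)=\lambda_0$. By (c),
\begin{equation}\label{n}
\lambda(b)>\beta^+\quad\mbox{and}\quad N\big(a(b),\lambda(b)\big)\ge n\quad\mbox{for all }b\in B\,.
\end{equation}

\begin{lemma}\label{Curve}
The set $B$ is open, and $b\mapsto(a(b),\lambda(b))$ is injective and locally Lipschitz. If $b_*\ge0$ is the left end of the component of $B$ containing $b_0$, then $a(b)\to0$ as $b\downarrow b_*$.
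\end{lemma}

\begin{proof}
The map is injective because $b$ is the $n$-th critical point of $v_{a(b),\lambda(b)}$ to the right of $a(b)$. Next, let $0<\varepsilon<b$ with $w_b(\varepsilon)\ne0$. The zeros of $w_b$ in $[\varepsilon,b]$ are simple, and the last one is $b$. By Proposition~\ref{IVP} and \eqref{sys}, $w_b$ is locally Lipschitz in $b$ and $w_b'$ is continuous in $(r,b)$. So, under small changes of $b$, these zeros are constant in number and move in a Lipschitz way. Hence $B$ is open and $a$, $\lambda$ are locally Lipschitz.

If $b_*=0$, the last claim follows from $a(b)<b$. If $b_*>0$, then $b_*\notin B$, and we apply the above at $b_*$ with $\varepsilon$ arbitrarily small. For $b\in B$ near $b_*$, the function $u_b$ has fewer than $n$ critical points in $[\varepsilon,b)$, which means that $a(b)<\varepsilon$.
\end{proof}

For $b\in B$ we set
\[
x(b)=Q(a(b))\,,\qquad y(b)=F(\lambda(b))\,,\qquad D(b)=\int_{a(b)}^b\kappa\,q\,|u_b'|^p\,dr\,.
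\]
The quantity $D$ controls the Dirichlet integral, because $\kappa$ has a positive lower bound $\kappa_0$. Indeed, let $g=q'/q$ and $\theta=C_1/(2C_2)$. By $(Q3)$, $g(r)\le g(t)/2$ for $t\le\theta r$, and $q(\theta r)\ge\theta^{C_2}q(r)$. Using $(Q2)$ we get
\begin{equation}\label{kappa}
\kappa(r)=\frac1{q(r)}\int_0^r\big(g(t)-g(r)\big)\,q(t)\,dt\ge\frac{q(\theta r)}{2\,q(r)}\ge\frac{\theta^{C_2}}2=:\kappa_0\,.
\end{equation}

\begin{lemma}[Area Lemma]\label{Area}
The function $D$ is locally Lipschitz on $B$, and $\dfrac{dD}{db}=-\,x\,\dfrac{dy}{db}$ almost everywhere.
\end{lemma}

\begin{proof}
Write $u$, $w$, $a$ for $u_b$, $w_b$, $a(b)$, and introduce the Lagrangian and the action
\[
L=w\,u'-q\,E=q\,\big(\tfrac1p\,|u'|^p-F(u)\big)\,,\qquad S(b)=\int_a^bL\,dr\,.
\]
By \eqref{E}, $L+(QE)'=\kappa\,q\,|u'|^p$, so that
\begin{equation}\label{DS}
D=S+Q(b)\,F(\sigma)-x\,y\,.
\end{equation}
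Let $\tilde b\to b$, and mark with a tilde the objects attached to $\tilde b$. The function $qE=\frac1{p'}\,q^{1-p'}|w|^{p'}+q\,F(u)$ is $C^1$ in $(w,u)$, and by \eqref{sys} its partial derivatives are $u'$ and $-w'$. Since $\tilde u-u$ and $\tilde w-w$ are $O(|\tilde b-b|)$ and $\tilde u'\to u'$, we have, uniformly on $[a,b]$,
\[
q\tilde E-qE=\tilde u'\,(\tilde w-w)-w'\,(\tilde u-u)+o(|\tilde b-b|)\,,
\]
that is, $\tilde L-L=\big(w\,(\tilde u-u)\big)'+o(|\tilde b-b|)$. As $w(a)=w(b)=0$, only the motion of the end points contributes to the variation of $S$:
\[
S(\tilde b)-S(b)=-\,q(b)\,F(\sigma)\,(\tilde b-b)+q(a)\,y\,(\tilde a-a)+o(|\tilde b-b|)\,.
\]
This holds at every $b\in B$, and $a$ is locally Lipschitz. Therefore $S$ is locally Lipschitz, with $\frac{dS}{db}=-q(b)\,F(\sigma)+y\,\frac{dx}{db}$ almost everywhere. It remains to differentiate \eqref{DS}.
\end{proof}

We shall use Green's formula in the following form \cite[Chapter 10]{ap}: along a positively oriented rectifiable Jordan curve, $\oint x\,dy$ equals the enclosed area.

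\begin{prop}\label{Many}
$\sup_{\lambda\ge\beta^+}N(0,\lambda)=\infty$.
\end{prop}

\begin{proof}
If $\lambda(b)$ has a finite cluster value $\overline\lambda$ as $b\downarrow b_*$, then $N(0,\overline\lambda)\ge n-1$ by \eqref{n}, Lemma~\ref{Curve} and Lemma~\ref{Jump}~$(iii)$. Since $n$ is arbitrary, it is enough to rule out that $\lambda(b)\to+\infty$ as $b\downarrow b_*$.

Suppose that this happens. Let $b_1$ be the smallest $b\in(b_*,b_0]$ with $\lambda(b)=\lambda_0$. For $s>\lambda_0$, let $b_s$ be the largest $b\in(b_*,b_1)$ with $\lambda(b)=s$. As $b$ goes from $b_1$ to $b_s$, the point $(x,y)$ describes a simple Lipschitz arc in the half-plane $x>0$. It joins the line $y=F(\lambda_0)$ to the higher line $y=F(s)$ and otherwise lies strictly between them. Close it with two horizontal segments and a segment of the axis $x=0$; on these three segments $x\,dy=0$. The resulting Jordan curve lies in $x\ge0$ and runs down the axis, so it is positively oriented. By Lemma~\ref{Area} and Green's formula,
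\begin{equation}\label{Dbound}
D(b_s)=D(b_1)-\oint x\,dy\le D(b_1)\quad\mbox{for all }s>\lambda_0\,.
\end{equation}
Let $u=u_{b_s}$ and $a=a(b_s)$. By \eqref{DS}, $-S(b_s)\le Q(b_1)\,F(\sigma)$. With \eqref{kappa} and \eqref{Dbound}, this gives a bound independent of $s$:
\begin{equation}\label{upper}
\int_a^{b_s}q\,F(u)\,dr=\frac1p\int_a^{b_s}q\,|u'|^p\,dr-S(b_s)\le\frac{D(b_1)}{p\,\kappa_0}+Q(b_1)\,F(\sigma)\,.
\end{equation}

Now let $\alpha s>\beta^+$. The function $u$ decreases from $u(a)=s$ to its first zero after $a$, which precedes $b_s$. On the way it takes the value $\alpha s$ at some point $a+t$. Since $q$ is increasing, $|u'|^{p-1}=|w|/q\le t\,\max_{[\alpha s,s]}f$ on $[a,a+t]$. Hence
\begin{equation}\label{time}
(1-\alpha)\,s\le t^{p'}\,\phi_{p'}\big(\max\nolimits_{[\alpha s,s]}f\big)\,,\quad\mbox{that is,}\quad t\ge\tau(s)\,.
\end{equation}
Since also $\int_a^{a+t}q\,dr\ge Q(t)$, we obtain
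\[
\int_a^{b_s}q\,F(u)\,dr\ge F(\alpha s)\,Q(\tau(s))-\overline F\,Q(b_1)\,.
\]
By \eqref{weak} the right hand side is unbounded above, which contradicts \eqref{upper}.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{Main}}{Theorem 1.1}}\label{S:Proof}

Let $k\ge0$ and $U=\{\lambda\ge\beta^+:N(0,\lambda)>k\}$. This set is nonempty by Proposition~\ref{Many} and open in $[\beta^+,\infty)$ by Lemma~\ref{Jump}~$(i)$. It does not contain $\beta^+$, by (b), because $E\le0$ along $v_{0,\beta^+}$. Hence $\lambda_k=\inf U$ is not in $U$, but is a limit of points of $U$. So $N(0,\lambda_k)\le k$, and Lemma~\ref{Jump}~$(iii)$ gives $N(0,\lambda_k)=k$.

As $N$ is not constant near $(0,\lambda_k)$, Lemma~\ref{Jump}~$(ii)$ shows that the energy of $v=v_{0,\lambda_k}$ is never negative. By Lemma~\ref{Alt}, $v$ and $v'$ tend to $0$ as $r\to\rho$. If $\rho<\infty$, then $w$ and $w'=-q\,f(v)$ tend to $0$ as well, and we extend $v$ by $0$ on $[\rho,\infty)$. In both cases $v$ is a classical solution of \eqref{P}, and its nodes are its $k$ zeros in $(0,\rho)$.\qed

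\section{An example and final remarks}\label{S:Final}

\subsection*{An asymmetric nonlinearity}
Let $p=2$, $q(r)=r^2$ and $\gamma>5$. Take $f(s)=s^3-s$ for $s\ge0$ and $f(s)=-|s|^\gamma-s$ for $s<0$. All the hypotheses of Theorem~\ref{Main} hold, including $(SC)$ with $\mu=1/6$, although $F(s)-\mu\,s\,f(s)\to-\infty$ as $s\to-\infty$ for every admissible $\mu$.

\subsection*{A shortcut under a two-sided condition}
Suppose that $(SC)$ holds and that $F(s)-\mu\,s\,f(s)$ is bounded below on $\R$, as in the proof given in \cite{cdghm}. Then Proposition~\ref{Many} follows from \eqref{loss} and the Pohozaev identity used there, without Lemmas~\ref{Curve} and~\ref{Area}.

Indeed, assume that $N(0,s)$ is bounded, and fix $\lambda_0>\beta^+$. For $s>\lambda_0$, the energy of $v=v_{0,s}$ equals $F(\lambda_0)$ at some point $a$, and the computation \eqref{loss} bounds $a$ independently of $s$. Let $r_1=\min\{a,r_0\}$. Since $h\,(E+\overline F)$ is nondecreasing, $v'$ and hence $v$ are bounded on $[r_1,a]$, independently of $s$. On $(0,r_1)$ we have
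\[
(QE+\mu\,v\,w)'=\big(\mu+\kappa-\tfrac1p\big)\,q\,|v'|^p+q\,\big(F(v)-\mu\,v\,f(v)\big)\ge q\,\big(F(v)-\mu\,v\,f(v)\big)\,,
\]
so the integral of the right hand side over $(0,r_1)$ is bounded above. But for large $s$, $v$ reaches the value $\alpha s$ before $r_1$, and this integral tends to $+\infty$ by \eqref{time} and $(SC)$.

\subsection*{The case without weights}
If $q(r)=r^{d-1}$ with $d>p$, then \eqref{weak} may be replaced by
\[
\liminf_{s\to+\infty}\frac{F(s)}{s^{p^*}}=0\,,\qquad p^*=\frac{d\,p}{d-p}\,,
\]
a weak one-sided form of the growth condition of Berestycki and Lions \cite{bl}. Only the end of the proof of Proposition~\ref{Many} changes. On $[a,a+t]$ we have $|u'|^p\le p'F(s)$, so $t\ge(1-\alpha)\,s\,(p'F(s))^{-1/p}$. H\"older's inequality between $a+t$ and the next zero of $u$, together with \eqref{Dbound}, gives $\alpha s\le C\,t^{-(d-p)/p}$. Hence $F(s)\ge c\,s^{p^*}$ for some $c>0$ and all large $s$, a contradiction.

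\appendix
\section{The initial value problem}\label{S:App}

\begin{proof}[Proof of Proposition~\ref{IVP}]
$(i)$ Near a point with $w\ne0$ we take $v$ as the independent variable. Near a point with $f(v)\ne0$, and hence $v\ne0$, we take $w$. System \eqref{sys} is then equivalent, respectively, to
\[
\frac{d(r,w)}{dv}=\frac{\big(1,\,-q(r)\,f(v)\big)}{q(r)^{1-p'}\phi_{p'}(w)}\qquad\mbox{or}\qquad
\frac{d(r,v)}{dw}=-\,\frac{\big(1,\,q(r)^{1-p'}\phi_{p'}(w)\big)}{q(r)\,f(v)}\,.
\]
In each case the right hand side is continuous, and the only factor which may fail to be locally Lipschitz depends on the independent variable alone. The Cauchy--Lipschitz theorem gives local existence, uniqueness and Lipschitz dependence on the initial point. These properties persist when we return to the variable $r$, since $|dr/dv|$, respectively $|dr/dw|$, lies locally between two positive constants. Finitely many such neighborhoods cover a compact arc of a solution, and $(i)$ follows.

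$(ii)$ For $a>0$, existence and uniqueness follow from $(i)$, because $f(\lambda)>0$. Let $I$ be a compact interval around $\lambda$ on which $f$ is positive and Lipschitz. For $(a,\tilde\lambda)$ near $(0,\lambda)$, the problem, including the extension by a constant, reads
\[
v(r)=Tv(r):=\tilde\lambda-\int_0^r\phi_{p'}\Big(\frac1{q(t)}\int_{\min\{a,t\}}^tq(\xi)\,f(v(\xi))\,d\xi\Big)\,dt\,.
\]
The argument of $\phi_{p'}$ is a weighted mean of $f(v)$, multiplied by a factor in $[0,t]$ which does not depend on $v$. The function $\phi_{p'}$ is multiplicative, and it is Lipschitz on $f(I)$. So, on $C([0,\varepsilon];I)$, both $\|Tv-\tilde\lambda\|_\infty$ and the Lipschitz constant of $T$ are $O(\varepsilon^{p'})$, uniformly in $(a,\tilde\lambda)$. For small $\varepsilon$, $T$ is therefore a uniform contraction of this set. Replacing $a$ by $0$ changes the argument of $\phi_{p'}$ by at most $a\,\max_If$. Hence the fixed point, and then its derivative, converge uniformly on $[0,\varepsilon]$ as $(a,\tilde\lambda)\to(0,\lambda)$. From $r=\varepsilon$ onwards, $(i)$ applies.
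\end{proof}

\end{document}
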